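# A short proof of the Mackaay–Vaz theorem on Soergel diagrams and sl(N) foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Vaz constructed monoidal functors from the diagrammatic Soergel category to $sl(N)$ foams, for $N\ge4$, and showed that they are jointly faithful. We prove this without checking any Soergel relation on foams. Bimodule maps lift uniquely to the matrix factorizations that define the foam evaluation, and each generator is recognized by closing it with dots. We also obtain an explicit range of degrees in which each functor is faithful.

## 1. The theorem

Fix $n\ge1$ and $N\ge4$, put $m=n+1$, and work over $\mathbb C$. Let $\mathcal D$ be the free linear strict monoidal category whose objects are words $\mathbf i$ in the colours $1,\dots,n$, with the following generators.

| Generator | Source and target | Degree |
|---|---|---|
| start dot, end dot | $\emptyset\to i$, $\ i\to\emptyset$ | $1$ |
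| trivalent vertices | $ii\to i$, $\ i\to ii$ | $-1$ |
| 4-valent vertex ($i,j$ distant) | $ij\to ji$ | $0$ |
| 6-valent vertex ($i,j$ adjacent) | $iji\to jij$ | $0$ |

The diagrammatic Soergel category $\mathcal{SC}$, called $\mathcal{SC}_{1,n}$ in [MV], is the quotient of $\mathcal D$ by the Elias–Khovanov relations [EK].

Morphisms of the category $\mathbf{Foam}_N$ of [MSV1] are linear combinations of pre-foams. Such a combination is zero exactly when all its closures have Kapustin–Li evaluation zero.

Mackaay and Vaz define an assignment $F=\mathcal F_{N,n}$ from $\mathcal D$ to pre-foams. The colour $i$ goes to the web $w_i$ on $m$ strands in which strands $i$ and $i+1$ merge into a double edge and split again. Given a diagram $D$, let $U_i$ be a thin neighbourhood of its $i$-coloured part. To obtain $F(D)$, stack $m$ copies of the plane of $D$ and glue sheet $i$ to sheet $i+1$ over $U_i$.

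Thus dots become zips and unzips, and trivalent vertices become digon caps and cups. At a 6-valent vertex, $U_i$ and $U_j$ are tripods that overlap in a hexagonal triple facet.

**Theorem.** Let $N\ge4$.

**(a)** $F$ induces a monoidal functor $\mathcal{SC}\to\mathbf{Foam}_N$.

**(b)** Let $f:\mathbf i\to\mathbf j$ be a nonzero morphism of $\mathcal{SC}$ whose homogeneous components have degree at most $t$. Let $\ell$ be the sum of the lengths of $\mathbf i$ and $\mathbf j$. If $2N>t+\ell$, then $F(f)\ne0$. In particular, a morphism killed by $\mathcal F_{N,n}$ for all $N\ge4$ is zero.

### Previous work

Part (a) and the last sentence of (b) are the main results of [MV]. The proof of (a) there goes through eighteen relations. It uses three digon removal identities, two square removal identities and two bubble identities, and it needs a separate argument for the three-colour (Zamolodchikov) relation.

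There are later routes for other models of foams. One combines the functor from $\mathcal{SC}$ to the Schur 2-category [MSV2] with foamation [QR], and so passes through categorified quantum groups. Another is the equivalence between braid-like foams and singular Soergel bimodules proved by Khovanov, Robert and Wagner [KRW]. It uses the Robert–Wagner evaluation and the annular algorithm of Queffelec and Rose.

That Khovanov–Rozansky factorizations are "stabilizations" of Soergel bimodules is due to Webster [W] and Becker [B]; see also [CM]. Rose and Wedrich [RW] used stabilization to verify foam relations in matrix factorizations. Lemma 1 below is the case of this idea that we need, and we prove it in full.

### What is new

We show that, up to rescaling objects, the Kapustin–Li map of $F(D)$ is the stabilization of the bimodule map of $D$. All the relations then follow at once. No digon, square or bubble identity is used, and the only nontrivial foam we simplify is one 6-valent vertex closed with dots.

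The bound in (b) is not in [MV]. The proof also avoids two problematic steps of [MV], described in Section 7.

## 2. Quoted results

We quote four results. All predate [MV], which also depends on them, directly or through [MSV1]. None of them relates Soergel diagrams or bimodules to foams.

### A. Bimodules

Let $R=\mathbb C[x_1,\dots,x_m]$ with $\deg x_k=2$, and let $s_i$ exchange $x_i$ and $x_{i+1}$. Put $\alpha_i=\pm(x_i-x_{i+1})$, with the sign, independent of $i$, fixed by (R1) below.

Let $B_i=R\otimes_{R^{s_i}}R$, with $1\otimes1$ in degree $-1$. For a word $\mathbf i$, let $B_{\mathbf i}$ be the corresponding tensor product over $R$. Define $B^0_{\mathbf i}$ in the same way over $R_0=\mathbb C[\alpha_1,\dots,\alpha_n]$.

> **[EK].** There is a fully faithful, degree-preserving monoidal functor $\Phi_0$ from $\mathcal{SC}$ to $R_0$-bimodules with $\Phi_0(\mathbf i)=B^0_{\mathbf i}$. It sends the barbell $\emptyset\to i\to\emptyset$ to $\alpha_i$.

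Adjoining the invariant variable $x_1+\dots+x_m$ gives a monoidal functor $\Phi$ to $R$-bimodules with $\Phi(\mathbf i)=B_{\mathbf i}$. We also regard $\Phi$ as a functor on $\mathcal D$.

### B. The gluing property

Let $S=R\otimes R=\mathbb C[x,y]$ and $\omega=\sum_k(x_k^{N+1}-y_k^{N+1})$. An expression $\omega=\sum_k a_kb_k$ defines a Koszul factorization
$$S\otimes\Lambda(\theta_1,\dots,\theta_m),\qquad d=\partial+\beta,\quad \partial=\sum_k a_k\theta_k^*,\quad \beta=\sum_k b_k\theta_k,\quad d^2=\omega .$$
Here $\partial$ lowers exterior degree by one and $\beta$ raises it by one.

Khovanov and Rozansky [KR1] attach the following factorizations to our webs.

- The identity web gets $K_\emptyset$, with $a_k=x_k-y_k$ and $b_k=(x_k^{N+1}-y_k^{N+1})/(x_k-y_k)$.
- The web $w_i$ gets $K_i$, in which $a_i,a_{i+1}$ are replaced by $x_i+x_{i+1}-y_i-y_{i+1}$ and $x_ix_{i+1}-y_iy_{i+1}$, and $b_i,b_{i+1}$ are adjusted accordingly.
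- A longer word $\mathbf i$ gets the tensor product $K_{\mathbf i}$ over $R$ of the $K_i$. It is a free $S$-module.

The grading gives $d$ degree $N+1$. The element $1$ has degree $0$ in $K_\emptyset$ and degree $-1$ in $K_i$. As usual, factorizations that differ by extra marked points on edges are identified. In particular, a redundant tensor factor $K_\emptyset$ is removed by the quotient map $K_\emptyset\to R$.

We write $\operatorname{Ext}(K,K')$ for the homology of $\operatorname{Hom}_S(K,K')$ under $\delta f=df-(-1)^{|f|}fd$. Throughout, $\operatorname{Hom}$ means the span of the homogeneous maps.

The Kapustin–Li evaluation is defined from these factorizations. It has the following gluing property.

> **[KR2, gluing formulas], [MSV1, §5]; see also [V, §5.3.6].** A pre-foam $u:\Gamma\to\Gamma'$, possibly with corners, has a Kapustin–Li map $Z(u)\in\operatorname{Ext}(K_\Gamma,K_{\Gamma'})$ of the same degree as $u$.
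>
> **(G1)** For closed $u$, it is the evaluation of $u$. For an identity pre-foam with dots, it is multiplication by the corresponding variables.
>
> **(G2)** Stacking pre-foams composes their maps.
>
> **(G3)** Let the web $Y$ complete $\Gamma$ and $\Gamma'$ to closed webs. Write $u\cup1_Y$ for $u$ with $Y\times[0,1]$ glued along its vertical boundary. Then $Z(u\cup1_Y)=Z(u)\otimes1$.

### C. Graded dimensions

Write $[k]=(q^k-q^{-k})/(q-q^{-1})$, and let $\langle w\rangle$ be the MOY polynomial of the closure of a web $w$. It is a trace on the Hecke algebra, whose relations are
$$w_i^2=[2]w_i,\qquad w_iw_j=w_jw_i\ \ (\text{distant}),\qquad w_iw_jw_i-w_i=w_jw_iw_j-w_j\ \ (\text{adjacent}).$$
Its value on a product of $k$ distinct generators is $[N]^{m-k}[N-1]^k$. Put $\tau(w)=q^{m(N-1)}\langle w\rangle$.

> **[KR1].** The graded dimension of $\operatorname{Ext}(K_{\mathbf i},K_{\mathbf j})$ is $\tau(w_{\mathbf j}w_{\bar{\mathbf i}})$, where $\bar{\mathbf i}$ is $\mathbf i$ reversed.

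### D. Elementary foam identities

> **[MSV1, §6].** The following hold in $\mathbf{Foam}_N$.
>
> **(S)** A simple sphere with $k$ dots equals $1$ if $k=N-1$, and $0$ otherwise.
>
> **(M)** The two kinds of dot $e_1,e_2$ on a double facet equal $x+x'$ and $xx'$, where $x,x'$ are dots on two simple facets that merge into it.
>
> **(R1)** Simple sheets $i,i+1$ glued along a disc equal the separate sheets decorated by $\alpha_i$.
>
> **(R2)** A simple sheet and a double sheet glued along a disc equal the separate sheets decorated by $x^2-e_1x+e_2$.
>
> **(MP)** Where three sheets merge into a triple facet, changing the order of merging and then changing it back is the identity.

We need (R2) for only one of the two sides on which the simple sheet can lie, and it does not matter which.

In the planar picture, (MP) says the following. For adjacent $i,j$, a bigon in $U_i\setminus U_j$ bounded by an arc of $\partial U_i$ and an arc of $\partial U_j$ can be removed by pushing the first arc into $U_j$.

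## 3. Lifting bimodule maps

The sequences $(a_k)$ defining $K_\emptyset$ and $K_i$ are regular, with quotients $R$ and $B_i$. So $(K_\emptyset,\partial)$ and $(K_i,\partial)$ are resolutions of these bimodules. Everything here is free over $R$ on each side, so $(K_{\mathbf i},\partial)$ is a bounded resolution of $B_{\mathbf i}$.

Let $\varepsilon:K_{\mathbf i}\to B_{\mathbf i}$ be the augmentation. Then $\varepsilon d=0$, and $\omega$ acts as zero on $B_{\mathbf i}$. We give $B_{\mathbf i}$ the differential $0$.

**Lemma 1.** Composition with $\varepsilon$ is a quasi-isomorphism
$$\operatorname{Hom}_S(K_{\mathbf i},K_{\mathbf j})\longrightarrow\operatorname{Hom}_S(K_{\mathbf i},B_{\mathbf j}).$$

*Proof.* Since $K_{\mathbf i}$ is free, the map is onto. Its kernel is $\operatorname{Hom}_S(K_{\mathbf i},A)$, where $A=\ker\varepsilon$. We show that this kernel is acyclic. Write $A=\bigoplus A_r$ by exterior degree, and note that $(A,\partial)$ is exact.

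Let $f:K_{\mathbf i}\to A$ be a homogeneous cycle with values in $A_{\ge r}$, and let $f_r$ be its component in $A_r$. The component of $\delta f=0$ in $A_{r-1}$ reads $\partial f_r=0$. By exactness and freeness, $f_r=\partial h$ for a homogeneous $h:K_{\mathbf i}\to A_{r+1}$.

Since $\delta h=\partial h+\beta h\pm hd$, the cycle $f-\delta h$ has values in $A_{\ge r+1}$. As $A$ is bounded, repeating this step shows that $f$ is a boundary. ∎

Hence every bimodule map $\phi:B_{\mathbf i}\to B_{\mathbf j}$ has a unique lift $L(\phi)\in\operatorname{Ext}(K_{\mathbf i},K_{\mathbf j})$ such that $\varepsilon L(\phi)$ is homotopic to $\phi\varepsilon$. The lift is even, has the degree of $\phi$, and depends linearly on $\phi$. Moreover,
$$L(\phi'\phi)=L(\phi')L(\phi),\qquad L(1\otimes\phi\otimes1)=1\otimes L(\phi)\otimes1,\qquad L(p\cdot\mathrm{id})=p\cdot\mathrm{id}\quad(p\in R).\tag{1}$$
Indeed, each right-hand side has the property that defines the left-hand side. For the middle identity, this is because the augmentation of a tensor product is the tensor product of the augmentations.

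For $p\in R$, let $I(p)$ be the foam of $m$ parallel sheets decorated by $p$, where $x_k$ is a dot on sheet $k$.

**Lemma 2.** If $p\ne0$ has polynomial degree less than $N$, then $L(p)\ne0$ in $\operatorname{Ext}(K_\emptyset,K_\emptyset)$, and $I(p)\ne0$ in $\mathbf{Foam}_N$.

*Proof.* If $L(p)=0$, then $p\varepsilon=hd$ for some $S$-linear $h:K_\emptyset\to R$. Evaluating at $1$ gives $p=\sum_k(N+1)x_k^N\,h(\theta_k)$, which is impossible by degree.

Next choose a monomial $\prod x_k^{r_k}$ occurring in $p$. Close sheet $k$ to a sphere and add $N-1-r_k$ dots to it. By (S), this closure of $I(p)$ evaluates to the coefficient of the monomial. ∎

## 4. The generators

For a generator $g$, let $\hat g:\emptyset\to\emptyset$ be the diagram obtained by putting a dot on each of its legs. Put $p_g=\Phi(\hat g)\in R$.

The defining relations of $\mathcal{SC}$ that absorb a dot into a vertex reduce $\hat g$ to barbells. They give the following values.

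| $g$ | dot or trivalent | 4-valent | 6-valent |
|---|---|---|---|
| $p_g$ | $\alpha_i$ | $\alpha_i\alpha_j$ | $\alpha_i^2\alpha_j+\alpha_i\alpha_j^2$ |

Each $p_g$ is nonzero and has polynomial degree at most $3<N$, so Lemma 2 applies to it.

**Lemma 3.** For each generator $g$ there is a scalar $c_g$ with $Z(F(g))=c_g\,L\Phi(g)$.

*Proof.* If $L\Phi(g)$ were zero, then $L(p_g)$ would be zero by (1), contradicting Lemma 2. So it suffices to show that the relevant Ext space is one-dimensional in degree $\deg g$. We use Section 2C, with dots denoting higher powers of $q$.

For dots, trivalent vertices and 4-valent vertices, the graded dimensions are respectively
$$\tau(w_i)=q+\cdots,\qquad [2]^2\tau(w_i)=q^{-1}+\cdots,\qquad [2]^2\tau(w_iw_j)=1+\cdots.$$

For the 6-valent vertex, put $T=w_iw_jw_i-w_i=w_jw_iw_j-w_j$. Then $Tw_i=Tw_j=[2]T$, and
$$\langle T\rangle=[2]\langle w_iw_j\rangle-\langle w_i\rangle=[N]^{m-2}[N-1][N-2].$$
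Thus $\tau(T)=q^3+\cdots$, and the graded dimension is
$$\tau\big((w_iw_j)^3\big)=\big([2]^3+[2]\big)\tau(T)+\tau(w_iw_j)=1+\cdots.\qquad∎$$

**Lemma 4.** For each generator $g$, we have $F(\hat g)=I(p_g)$ in $\mathbf{Foam}_N$.

*Proof.* For each colour $i$ occurring in $\hat g$, the region $U_i$ is a disc. So (R1) settles every case except the 6-valent vertex.

Call its colours $1$ and $2$. The discs $U_1,U_2$ meet in a hexagon, and each has three bigonal petals outside it. Removing the three petals of $U_1$ by (MP) gives $U_1\subset U_2$. Removing those of $U_2$ instead gives $U_2\subset U_1$.

In both cases a simple sheet is glued along a disc to a double facet, and it lies on opposite sides in the two cases. Choose the case to which (R2) applies. Then (R2), (M) and (R1) give parallel sheets decorated by
$$(x_1-x_2)(x_1-x_3)\,\alpha_2\qquad\text{or}\qquad(x_3-x_1)(x_3-x_2)\,\alpha_1,$$
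respectively. Both polynomials equal $\alpha_1\alpha_2(\alpha_1+\alpha_2)=p_g$. ∎

## 5. Proof of (a)

Let $u$ be a linear combination of pre-foams with the same source and target. In any closure of $u$, slide the part lying beside $u$ upwards. The closure then has the form $v'\circ(u\cup1_Y)\circ v$. So (G1) and (G2) give a criterion for vanishing:
$$Z(u\cup1_Y)=0\ \text{ for all }Y\quad\Longrightarrow\quad u=0\ \text{ in }\mathbf{Foam}_N.\tag{2}$$

For a diagram $D$, let $c_D$ be the product of the scalars $c_g$ over all occurrences of generators in $D$. Write $D$ as a composite of layers $1\otimes g\otimes1$. After gluing on $1_Y$, each layer is $F(g)$ together with an identity pre-foam, so (G3) and Lemma 3 compute its map. Composing by (G2) and using (1), we get
$$Z\big(F(D)\cup1_Y\big)=c_D\,L\Phi(D)\otimes1.\tag{3}$$

If $D:\emptyset\to\emptyset$, the right-hand side is also the map of $c_D\,I(\Phi(D))\cup1_Y$. Hence (2) gives
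$$F(D)=c_D\,I(\Phi(D))\quad\text{in }\mathbf{Foam}_N.\tag{4}$$

Take $D=\hat g$ and compare with Lemma 4. Since $I(p_g)\ne0$, we find that $c_{\hat g}=1$ for every generator $g$.

Let $\lambda_i$ be the scalar of the start dot of colour $i$, and let $\lambda_{\mathbf i}$ be the product of these scalars along the word $\mathbf i$. For $g$ a dot, $c_{\hat g}=1$ says that $\lambda_i\ne0$ and that the end dot has scalar $\lambda_i^{-1}$. For any generator $g:\mathbf i\to\mathbf j$, it then says that $c_g=\lambda_{\mathbf j}/\lambda_{\mathbf i}$. These ratios telescope, so
$$c_D=\lambda_{\mathbf j}/\lambda_{\mathbf i}\qquad\text{for every diagram }D:\mathbf i\to\mathbf j .$$

This scalar depends only on the source and target. Therefore (3) extends to every linear combination $f:\mathbf i\to\mathbf j$ of diagrams:
$$Z\big(F(f)\cup1_Y\big)=\frac{\lambda_{\mathbf j}}{\lambda_{\mathbf i}}\;L\Phi(f)\otimes1 .$$

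If $f$ is zero in $\mathcal{SC}$, then $\Phi(f)=0$, and so $F(f)=0$ by (2). Thus the monoidal functor $F:\mathcal D\to\mathbf{Foam}_N$ descends to $\mathcal{SC}$. ∎

## 6. Proof of (b)

We close $f$ up to a nonzero polynomial, using the standard embedding of a Bott–Samelson bimodule into twisted copies of the ring (compare [So]).

Bending the inputs of $f$ upwards with cups is an invertible operation of degree zero. It gives a nonzero $f':\emptyset\to\mathbf k$, where $\mathbf k$ has length $\ell$. By (a), it suffices to show that $F(f')\ne0$.

Since $\Phi_0$ is faithful, the element $z=\Phi_0(f')(1)\in B^0_{\mathbf k}$ is nonzero. It satisfies $rz=zr$ for all $r\in R_0$.

For a permutation $\sigma$, let $R_\sigma$ be the bimodule $R_0$ with right action twisted by $\sigma$. Consider the bimodule map
$$B_i^0\to R_{\mathrm{id}}\oplus R_{s_i},\qquad r\otimes r'\mapsto\big(rr',\,r\,s_i(r')\big).$$
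It has degree $1$. It is injective because it sends the left basis $1\otimes1,\ 1\otimes\alpha_i$ to the independent vectors $(1,1),\ (\alpha_i,-\alpha_i)$.

All these bimodules are free on each side. Tensoring therefore gives an embedding, of degree $\ell$, of $B^0_{\mathbf k}$ into a direct sum of bimodules $R_\sigma$.

Choose a component $\pi:B^0_{\mathbf k}\to R_\sigma$ with $p=\pi(z)\ne0$. From $rz=zr$ we get $rp=\sigma(r)p$ for all $r$, so $\sigma=\mathrm{id}$. Since $\Phi_0$ is full, $\pi=\Phi_0(h)$ for some $h:\mathbf k\to\emptyset$.

Now $\Phi(hf')=p$, and $c_D=1$ for all diagrams $D:\emptyset\to\emptyset$. So (4) gives
$$F(h)F(f')=I(p).$$
The polynomial degree of $p$ is at most $(t+\ell)/2<N$. By Lemma 2, $I(p)\ne0$, and hence $F(f')\ne0$. ∎

## 7. Two steps of the original proof

This section is not needed for the theorem. It records two assertions in the arXiv text of [MV] that our proof does not use.

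1. The faithfulness argument asserts that $\operatorname{Hom}(\emptyset,\mathbf j)$ is always generated over $\operatorname{End}(\emptyset)$ by start dots. For $\mathbf j=ii$ this fails: the cup has degree $0$, while the two start dots have degree $2$.

2. The argument for the three-colour relation asserts that the space of degree-zero foams with the given boundary is one-dimensional. Up to rotation and exchange of distant colours, that relation compares two maps $121321\to323123$. Both bimodules have $B_{w_0}$ and $B_1B_3$ as summands, where $w_0$ is the longest element of $S_4$. So the degree-zero space has dimension at least two in $\mathcal{SC}$. By (b), the same holds in $\mathbf{Foam}_N$ for $N\ge7$.
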